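# A charge statistic for all classical types, and the odd orthogonal Kostka–Foulkes polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Lenart's type $C$ charge formula for Macdonald polynomials at $t=0$ to all other classical affine types, twisted or untwisted, including spin weights. The formula also holds for Koornwinder polynomials at $t=0$ with two free boundary parameters. The charge equals the energy function. We deduce a positive combinatorial formula for Lusztig's $q$-weight multiplicities of type $B$ at integer weights, the classical case left open by recent work. We also disprove the type $B$ charge formula conjectured by Lenart.

## 1. Introduction

Lenart [Le] defined a charge on tensor products of Kashiwara–Nakashima columns of type $C$ and proved that $P_\lambda(x;q,0)=\sum q^{\rm charge}x^{\rm weight}$. He conjectured a formula in type $B$ and left type $D$ open. His motivation was to extend the two classical uses of the Lascoux–Schützenberger charge: computing the energy function, and computing the Kostka–Foulkes polynomials $K_{\nu\mu}(q)$, which are Lusztig's $q$-weight multiplicities.

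**Known results on energy.** Lenart and Schilling [LS] proved that charge equals energy in type $C_n^{(1)}$. Naito and Sagaki [NS2] expressed the energy through Lakshmibai–Seshadri (LS) paths. Alcove formulas at $t=0$ are given in [LNS, OS], and set-valued tableau formulas for general Koornwinder polynomials in [CGR]. Briggs, Lenart and Schultze [BLS] extended Lenart's bijection to $B_n^{(1)}$ and $D_n^{(1)}$, so the energy there can be computed by rebuilding a path in the quantum Bruhat graph; see also [Is]. A type $B$ charge was announced by Briggs and Lenart, but I have not seen it.

**Known results on Kostka–Foulkes polynomials.** The case $\mu=0$ is treated in [LL, JK]. Choi, Kim and Lee [CKL] gave energy formulas in type $C$ and for spin weights of type $B$. Gerber, Ion, Lecouvey and Lenart [GILL] gave energy formulas in types $C$ and $D$. For integer weights of type $B$, their identity concerns the variant with unequal parameters $(-q,q^2)$, not Lusztig's polynomial.

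**New results.**

* **Theorem A** is a single charge formula for $B_n^{(1)}$, $C_n^{(1)}$, $D_n^{(1)}$, $A_{2n-1}^{(2)}$, $A_{2n}^{(2)}$, $D_{n+1}^{(2)}$ and a two-parameter Koornwinder family. Lenart's formula is the case $C_n^{(1)}$.
* **Theorem B(a)** is a positive formula for $K^{B_m}_{\nu\mu}(q)$ for all integer weights. To my knowledge none was known. Parts (b)–(d) give charge versions of the formulas of [CKL, GILL], so every Kostka–Foulkes polynomial of classical type has a charge formula.
* **Theorem C** says that charge equals energy in the six types above.
* Section 8 gives a counterexample to the formula conjectured in [Le, §9].

**Borrowed ideas.** The blocking condition below is a form of the "blocked off" condition of [BLS]. The string arguments follow Littelmann [Li] and Pittie–Ram [PR]. The use of Mimachi's identity is from [GILL]. The parameter shift in §6.3 was suggested by a difference operator of Rains [Ra].

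## 2. Definitions and results

### 2.1. Columns and flux

Fix $n\ge2$. A *letter* is an element of $\mathbb Z/2n$, and $\bar a=1-a$. In circular order the letters are $1,\dots,n,\bar n,\dots,\bar1$. *Site* $i$ is the pair $\{i,\bar\imath\}$. *Edge* $p$ joins $p$ to $p+1$. The edges $0$ and $n$ are the two *ends*.

Each end $e$ is declared to be either *open*, with a parameter $\kappa_e\in[0,1]$, or a *fork*, in which case $\kappa_e=1$.

A *column* is a set of letters occupying distinct sites. Its *height* is its size, and its *parity* is that of its number of barred letters. A *lift* is a choice of integer representatives.

Let $A=\{a_j\}$ and $B=\{b_j\}$ be lifted columns of the same height $k$, and let each $a_j$ walk along $\mathbb Z$ to $b_j$. The *flux* $h(p)$ is the net number of crossings of edge $p$. It does not depend on the matching, and changing the lifts adds a constant to it. With membership read modulo $2n$,
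$$h(p)-h(p-1)=[p\in A]-[p\in B].\tag{1}$$

For $1\le r<n$, the letters $e-r+1,\dots,e+r$ form an *arc* about the end $e$, with boundary edges $e\pm r$. This arc *blocks* $(A,B)$ if

* $e$ is a fork,
* $A$ and $B$ each occupy all $r$ sites of the arc, and
* $h(e-r)=h(e+r)=0$ and $h(e)$ is odd.

Under the second condition, $h(e-r)=h(e+r)$ holds automatically.

If $k<n$, the pair $(A,B)$ is *blocked* when some arc blocks it. If $k=n$, it is *blocked* when $h(e)$ is odd at some fork $e$. The pair is *admissible* if $h\ge0$ and it is not blocked.

When both ends are forks, we only ever compare columns of height $n$ that have the same parity. Then $h(0)\equiv h(n)\pmod 2$.

### 2.2. The pairing rule

Let $C$ be a column of height $k$, and let $u=(u_1,u_2,\dots)$ be an ordered lift of a column of height at least $k$. Define an ordered lift $v=\Phi(u,C)$ of $C$ as follows.

> For $j=1,\dots,k$, particle $j$ starts at $u_j$ and moves upward. It stops at the first integer $v_j\ge u_j$ whose letter is in $C$ and is still unused, and for which $(u_{\le j},v_{\le j})$ is not blocked.

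The particle does stop, because an extra full turn adds $1$ to the flux on every edge. If it passes an unused letter of $C$, we say that it *skips* that letter. Without forks this is the Lascoux–Schützenberger rule.

### 2.3. Fillings and charge

Let $\lambda_1\ge\dots\ge\lambda_n\ge0$ be integers. If $\kappa_0=\kappa_n=1$, we also allow all $\lambda_i\in\frac12+\mathbb Z$ (the *spin* case).

For columns $L,R$ occupying the same sites, let $h_{L,R}$ be the least flux of an admissible pair of lifts. The pair $(L,R)$ is *split* if $h_{L,R}$ vanishes on every edge adjacent to an unoccupied site.

A *filling* of shape $\lambda$ is a sequence $b=(C_1,\dots,C_N)$ of columns whose heights $k_1\ge\dots\ge k_N$ are the column heights of the partition $2\lambda$, such that $(C_1,C_2),(C_3,C_4),\dots$ are split. In the spin case $C_1$ is unpaired and $(C_2,C_3),(C_4,C_5),\dots$ are split. If both ends are forks, all columns of height $n$ must have the same parity.

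Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\mathbb R^n$. Put $\varepsilon_{\bar\imath}=-\varepsilon_i$ and $\varepsilon_C=\sum_{a\in C}\varepsilon_a$. Define
$$\operatorname{wt}(b)=\tfrac12\sum_j\varepsilon_{C_j},\qquad z_e(b)=\sum_{\text{pairs }(L,R)}h_{L,R}(e),\qquad \kappa(b)=\kappa_0^{z_0(b)}\kappa_n^{z_n(b)},$$
with $0^0=1$.

Let $v^1$ be the increasing lift of $C_1$ to $[1,2n]$, and let $v^j=\Phi(v^{j-1},C_j)$ for $j\ge2$. The **charge** is half the total winding number:
$$\operatorname{ch}(b)=\frac12\sum_{j=1}^N\sum_{l=1}^{k_j}\left\lfloor\frac{v^j_l-1}{2n}\right\rfloor .$$
A *basement* is an ordered lift $u$ of a column of height $n$. We define $\operatorname{ch}_u(b)$ by the same formula, but with $v^1=\Phi(u,C_1)$.

Say that an end has type $\mathsf B$ if it is open with $\kappa_e=1$, type $\mathsf C$ if it is open with $\kappa_e=0$, and type $\mathsf D$ if it is a fork. We list end $0$ first. A filling *of type* $\mathsf{XY}$ is one with $\kappa(b)\neq0$. The affine types are:

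| $B_n^{(1)}$ | $C_n^{(1)}$ | $D_n^{(1)}$ | $A_{2n-1}^{(2)}$ | $A_{2n}^{(2)}$ | $D_{n+1}^{(2)}$ |
|---|---|---|---|---|---|
| $\mathsf{DB}$ | $\mathsf{CC}$ | $\mathsf{DD}$ | $\mathsf{DC}$ | $\mathsf{BC}$ | $\mathsf{BB}$ |

In type $\mathsf{CC}$ the split pairs are the split Kashiwara–Nakashima columns [Le, §8], and $\operatorname{ch}$ is Lenart's charge.

### 2.4. The theorems

Let $W$ be the group of signed permutations, let $m_\mu$ be its orbit sums, and let $<$ be the order by partial sums on $\lambda+\mathbb Z^n$. Take $q,t\in[0,1)$ and $\mathbf a\in[-1,1]^4$, with each of $\pm1$ occurring at most once. Put $\Delta=\Delta_+(x)\Delta_+(x^{-1})$, where
$$\Delta_+=\prod_{i<j}\frac{(x_ix_j,\,x_i/x_j;q)_\infty}{(tx_ix_j,\,tx_i/x_j;q)_\infty}\prod_i\frac{(x_i^2;q)_\infty}{(a_1x_i,a_2x_i,a_3x_i,a_4x_i;q)_\infty}.$$
The Koornwinder polynomial $P_\lambda(x;q,t;\mathbf a)$ is the unique $m_\lambda+\sum_{\mu<\lambda}c_\mu m_\mu$ with $\int P_\lambda m_\mu\Delta=0$ for all $\mu<\lambda$. The integral is over the unit torus.

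**Theorem A.** *Let $(a_1,a_2)$ be $(-\kappa_n,0)$ if the end $n$ is open and $(1,-1)$ if it is a fork. Let $(a_3,a_4)$ be $q^{1/2}(-\kappa_0,0)$ if the end $0$ is open and $q^{1/2}(1,-1)$ if it is a fork. Then*
$$P_\lambda(x;q,0;\mathbf a)=\sum_b\kappa(b)\,q^{\operatorname{ch}(b)}x^{\operatorname{wt}(b)},$$
*summed over the fillings of shape $\lambda$. In type $D_n^{(1)}$ with $\lambda_n>0$, the Macdonald polynomial at $t=0$ is the sum over the fillings with $C_1$ even.*

In the other cases of the table, the left side is by definition the Macdonald polynomial at $t=0$. Weights of $D_n$ with $\lambda_n<0$ are obtained by inverting $x_n$.

Now let $\mu,\nu$ be partitions with at most $m$ parts, and let $n\ge\max(2,\mu_1,\nu_1)$. Let $\hat\mu$ be the partition with column heights $n-\mu_m,\dots,n-\mu_1$. Write $\mu^\sharp=\mu+(\frac12,\dots,\frac12)$ and $\omega=(\frac12,\dots,\frac12)\in\mathbb R^n$. A superscript $-$ negates the last coordinate.

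The *walk* of a filling is $\gamma_j=-\frac12(\varepsilon_{C_1}+\dots+\varepsilon_{C_j})$. Let $\mathcal Y^{\mathsf{XY}}$ be the set of fillings of type $\mathsf{XY}$ and shape $\hat\mu$ whose walk stays in the closed dominant chamber of the root system $\mathsf Y_n$ and ends at $\hat\nu$.

**Theorem B.**

**(a)** *Let $u^*=(n+1,\dots,2n)$. Then*
$$K^{B_m}_{\nu\mu}(q)=\sum_b q^{\operatorname{ch}_{u^*}(b)},$$
*summed over the fillings of type $\mathsf{CD}$ and shape $\hat\mu$ for which $\omega+\gamma_j$ stays $D_n$-dominant and ends at $\hat\nu+\omega$ or $(\hat\nu+\omega)^-$.*

**(b)** $K^{C_m}_{\nu\mu}=\sum_{\mathcal Y^{\mathsf{DC}}}q^{\operatorname{ch}}$ *and* $K^{B_m}_{\nu^\sharp\mu^\sharp}=\sum_{\mathcal Y^{\mathsf{BC}}}q^{\operatorname{ch}+z_0/2}$.

**(c)** $K^{D_m}_{\nu'\mu^\sharp}=\sum_{\mathcal Y^{\mathsf{CB}}}q^{\operatorname{ch}}$, *where $\nu'$ is whichever of $\nu^\sharp,(\nu^\sharp)^-$ is congruent to $\mu^\sharp$ modulo the root lattice.*

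**(d)** *If $\nu_m=0$, then $K^{D_m}_{\nu\mu}=\sum_{\mathcal Y^{\mathsf{CD}}}q^{\operatorname{ch}}$. If $\nu_m>0$, take $n\ge3$. Then $K^{D_m}_{\nu^-\mu}$ is the part of this sum from fillings in which the first of the letters $n,\bar n$ to occur is $\bar n$, and $K^{D_m}_{\nu\mu}$ is the rest.*

**Example.** In (a), take $m=n=2$, $\nu=(2,1)$ and $\mu=0$. There are three fillings, with lifts $v^1,\dots,v^4$ equal to
$$(4,6),(4,6),(5,6),(7,8);\qquad(4,6),(4,6),(5,11),(6,12);\qquad(5,6),(7,8),(8,10),(8,10).$$
So $K^{B_2}_{(2,1),0}=q^3+q^4+q^5$.

**Theorem C.** *Take one of the six types in the table, in its usual range of $n$. In type $D_n^{(1)}$ keep only the fillings whose columns of height $n$ are even. Write $\lambda^*=-w_0\lambda=\sum m_i\varpi_i$. The operators of §4 identify the fillings, with arrows reversed and weights negated, with the tensor product $\bigotimes_i(B^{i,1})^{\otimes m_i}$ of Kirillov–Reshetikhin crystals. The energy of [NS2], normalized to vanish on extremal elements, equals $-d\cdot\operatorname{ch}$. Here $d=2$ if the end $0$ has type $\mathsf B$, and $d=1$ otherwise.*

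## 3. Properties of the pairing rule

A *candidate* at step $j$ is an integer $c$ whose letter is in $C$ and unused. Its *trial pair* is $(u_{\le j},(v_{<j},c))$.

**Lemma 1.** *Suppose particle $j<n$ skips $c$. Then $c$ is the last letter of an arc $I$ blocking the trial pair. No later particle starts in $I$, and the next particle to enter $I$ (possibly $j$ itself) stops at the letter $c$.*

*Proof.* It suffices to treat the first time this letter is skipped, since the conclusion then rules out a second time.

At any step before the $n$-th, an arc blocking a trial pair met by the moving particle contains that particle's whole path. Indeed, all particles move forward, so none crosses the boundary of the arc. If the path missed the arc, the arc would have blocked the pair accepted at the previous step.

Take a blocking arc, about $e$ say. It contains $c$. No particle has yet crossed edge $c$, so $h(c)=0$, and this edge is not $e$. Hence it bounds a subarc $I$ about $e$, which also blocks. So $I$ contains $c$, and $c$ is its last letter.

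All sites of $I$ are occupied by $u_{\le j}$, so no later particle starts in $I$. The only unused letter of $C$ in $I$ is $c$. The next particle $l$ to enter $I$ therefore crosses $e$ and reaches $c$, and now $h(e)$ is even. If $l<n$, no arc about the other end blocks, because the path crosses $e$. If $l=n$ and the other end is a fork, the flux there is even too. So the particle stops. ∎

**Lemma 2.** *$v_j$ is the least candidate whose trial pair is admissible.*

*Proof.* We must exclude candidates $c<u_j$. If the letter $c$ was never skipped, no earlier particle crossed edge $c$, so the trial flux there is negative.

Otherwise take the arc $I$ about $e$ from Lemma 1. No particle has entered $I$ since the skip. So before step $j$ the flux is $0$ at the entrance of $I$, $1$ at its exit, and odd at $e$. The trial flux is obtained by subtracting the edges $c,\dots,u_j-1$. If it is nonnegative, these edges do not include the entrance, and hence do not include $e$. The trial pair is then blocked. ∎

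For $0\le i\le n$, let $s_i$ be the involution of $\mathbb Z$ exchanging $g$ and $g+1$ whenever $g\equiv\pm i\pmod{2n}$. Fix $i$ and write $s=s_i$. Call such letters $g$ *positive* and the letters $g+1$ *negative*.

A column contains at most two moved letters. It is *neutral* if it contains none, or contains a pair $g,g+1$. Otherwise its moved letters all have one sign, which we call the sign of the column. A sequence is *$i$-good* if none of its initial segments is negative. A pair $(A,B)$ is *reversed* if $A$ is negative and $B$ is positive. The index $i$ is *ordinary* if it is not a fork.

**Lemma 3.**

(a) *Let $i$ be ordinary. If one of $(A,B)$, $(sA,B)$, $(A,sB)$, $(sA,sB)$ is admissible, then so is each of them that is not reversed.*

(b) *If $i$ is a fork, then $(A,B)$ is admissible if and only if $(sA,sB)$ is.*

*Proof.* (a) Call a pair *weakly admissible* if it satisfies the conditions for admissibility except possibly at the edges $\pm i$ and for the arcs with boundary $\pm i$. Applying $s$ to either column changes the flux only at $\pm i$. So weak admissibility is common to the four pairs. We show that a weakly admissible pair $(A,B)$ that is not reversed is admissible.

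Let $g\equiv\pm i$. If $h(g)<\min(h(g-1),h(g+1))$, then (1) gives $g\in B\setminus A$ and $g+1\in A\setminus B$, so the pair is reversed. Hence $h\ge0$.

Suppose an arc with boundary $\pm i$ blocks. Rotation by $n$ exchanges the two ends, so we may assume the arc is $\{i+1,\dots,\overline{i+1}\}$. If $A$ and $B$ have the same letter at site $i+1$, then $h(i+1)=0$. In that case $i+1\ne n$ and the next smaller arc blocks. Otherwise $h(i+1)\ge0$ forces $i+1\in A$ and $\overline{i+1}\in B$. Since the pair is not reversed, one of the following holds.

* $A$ is not negative. Then $i\in A$, and $h(i-1)\ge0$ forces $i\in B$ and $h(i-1)=0$.
* $B$ is not positive. Then $\bar\imath\in B$, and $h(\bar\imath)\ge0$ forces $\bar\imath\in A$ and $h(\bar\imath)=0$.

In both cases the next larger arc blocks. Each outcome contradicts weak admissibility.

(b) Assume $i=n$ and $(A,B)$ is admissible. The flux $h'$ of $(sA,sB)$ differs from $h$ only at edge $n$. If site $n$ is not occupied by both columns, no arc about $n$ blocks, and $h'(n)\ge0$ as in (a).

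Otherwise $h'(n)\equiv h(n)\pmod2$, so the new pair is not blocked. Also $h'(n)\ge h(n\pm1)-1$. So $h'(n)<0$ would force $h(n\pm1)=0$ with $h(n)$ odd, and $(A,B)$ would be blocked. ∎

**Lemma 4.** *Let $v=\Phi(u,C)$.*

(a) *If $i$ is a fork, then $\Phi(su,sC)=sv$.*

(b) *If $i$ is ordinary, $u$ is $i$-good and $C$ is positive, then $\Phi(u,sC)=\Phi(su,sC)=sv$.*

(c) *If $i$ is ordinary, $u$ is $i$-good and $C$ is neutral, then $v$ is $i$-good and $\Phi(su,C)\in\{v,sv\}$.*

*Proof.* In (a) and (b), $s$ preserves the order of the candidates. In (b), none of the trial pairs involved is reversed. Both parts follow by induction from Lemmas 2 and 3.

For (c), put $v'=\Phi(su,C)$. Suppose the two runs have agreed so far and no moved letter has been used. By Lemma 3, an unmoved candidate is admissible for both runs or for neither. For moved candidates $g,g+1$, the three choices $(u;g)$, $(u;g+1)$, $(su;g+1)$ are admissible simultaneously, and they are admissible if $(su;g)$ is. So the runs agree until $v$ takes a moved letter. That letter is a positive $g$, and $v'$ takes $g$ or $g+1$. In particular $v$ is $i$-good.

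If $v'$ takes $g+1$, the argument for (b) gives $v'=sv$.

Suppose $v'$ takes $g$. Consider a later step $j$ with $v'_{<j}=v_{<j}$, and put $c=v_j$. Lemma 3 gives $v'_j\ge c$. The letter $c$ is not positive, because $g$ has been used. So $c\ge u_j$ implies $c\ge su_j$.

If $v'_j>c$, the particle in the second run skips $c$, although its trial pair is weakly admissible. So $j<n$ and every blocking arc has boundary $\pm i$. Lemma 1 then gives $c\equiv\pm i$, a contradiction. Hence $v'=v$. ∎

## 4. Strings

### 4.1. Atoms

Fix an ordinary $i$ and cut a filling into *atoms* as follows.

Suppose $0<i<n$ and a split pair $(L,R)$ occupies exactly one of the sites $i,i+1$. Then the pair is one atom. Here $h_{L,R}(\pm i)=0$, so by (1) the signs of $(L,R)$ cannot be $(+,-)$. The atom has sign $+$ if they are $(+,+)$, sign $-$ if they are $(-,-)$, and no sign if they are $(-,+)$. Every other column is an atom by itself, with its own sign.

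In the resulting word of signs, repeatedly cancel adjacent factors $-+$. What remains has the form $+\dots+-\dots-$. Let $f_i$ apply $s_i$ to the rightmost uncancelled $+$ atom. This does not change which atoms are uncancelled. An *$i$-string* is a maximal sequence $b_0,\dots,b_r$ with $b_{p+1}=f_ib_p$.

**Lemma 5.** *The map $f_i$ and its inverse send fillings to fillings and preserve $z_e$ for $e\neq i$. If $i$ is an open end and $\lambda$ is a partition, then $r$ is even and $z_i(b_p)=z_i(b_0)+[p\text{ odd}]$. If $e$ is a fork, then $s_e$ permutes the fillings and preserves $\kappa$.*

*Proof.* A split pair altered by $f_i^{\pm1}$ is not reversed, either before or after. By Lemma 3, $h_{L,R}$ changes at most on the edges $\pm i$. If the atom is a single column, these edges touch only occupied sites. If the atom is a pair, then $L$ and $R$ agree on the sites $i,i+1$. The flux is then unchanged, and it vanishes on all edges touching these two sites. In both cases the pair stays split.

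At an open end, each pair contributes zero or two signs. So the uncancelled signs belong alternately to left and right members of pairs, ending with a right member. By (1), $h_{L,R}(i)$ rises by $1$ under $(+,+)\to(+,-)$ and falls by $1$ under $(+,-)\to(-,-)$. This gives the second claim. The last claim follows from Lemma 3(b). ∎

### 4.2. Affine weights

Define $\varepsilon_a\in\mathbb R^n\oplus\mathbb R\delta$ for all integers $a$ by keeping its value for $1\le a\le2n$ and setting $\varepsilon_{a+2n}=\varepsilon_a-\delta$. Put $x^{-\delta}=q$, and let $\delta$ be null for the scalar product.

The vectors $\beta_i=\varepsilon_i-\varepsilon_{i+1}$, $0\le i\le n$, are the simple roots of $C_n^{(1)}$. The reflection in $\beta_i$ sends $\varepsilon_a$ to $\varepsilon_{s_ia}$, and we also call it $s_i$. Let $\beta_i'=\beta_i/2$ at the ends and $\beta_i'=\beta_i$ otherwise. For a basement $u$, put
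$$\operatorname{Wt}_u(b)=\tfrac12\sum_{j,l}\varepsilon_{v^j_l}=\operatorname{wt}(b)-\operatorname{ch}_u(b)\,\delta .$$
If $e$ is a fork, Lemma 4(a) gives
$$\operatorname{Wt}_{s_eu}(s_eb)=s_e\operatorname{Wt}_u(b).\tag{2}$$

**Proposition 6.** *Let $i$ be ordinary, let $u$ be $i$-good, and let $b_0,\dots,b_r$ be an $i$-string. Then:*

(i) $\operatorname{Wt}_u(b_p)=\operatorname{Wt}_u(b_0)-p\beta_i'$ *for $p\le r$;*

(ii) $\operatorname{Wt}_{s_iu}(b_r)=\operatorname{Wt}_u(b_r)$;

(iii) $\operatorname{Wt}_{s_iu}(b_p)=\operatorname{Wt}_{s_iu}(b_0)-p\beta_i'$ *for $p<r$.*

*Proof.* We prove these for any sequence of atoms, so that they apply to tails of fillings.

(ii) Along the initial neutral columns, Lemma 4(c) shows that the first run produces a good lift $v$ and the second produces $v$ or $s_iv$. These have the same weight. Since $b_r$ has no uncancelled $+$, its first non-neutral column, if any, is negative. There the two runs merge, by Lemma 4(b).

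(i) Consider the atom changed by $f_i$. The last non-neutral column before it, if any, is positive, and every lift of a positive column is good. So by Lemma 4(c) the input to the atom is good. By Lemma 4(b), $f_i$ reflects the lifts of the atom, which lowers their weight by $\beta_i'$. The remaining tail has no uncancelled $+$, so by (ii) its weight does not change.

(iii) The fillings $b_p$ with $p<r$ agree up to and including the first uncancelled $+$ atom. The output of that atom is good. Apply (i) to the tail. ∎

### 4.3. The recursion

Put $F(u)=\sum_b\kappa(b)x^{\operatorname{Wt}_u(b)}$. If both ends are forks, we sum only over fillings whose columns of height $n$ have the parity of $u$. Define
$$U_i=1+\phi_i\cdot(s_i-1),\qquad \phi_i=\frac{1+\kappa_ix^{-\beta_i/2}}{1-x^{-\beta_i}}\ \ (i\text{ ordinary}),\qquad \phi_i=1\ \ (i\text{ a fork}),$$
where $\kappa_i=0$ for $0<i<n$. For ordinary $i$ we have $\phi_i+s_i\phi_i=1$, so $U_i$ is a projection onto the $s_i$-invariants. In all cases $U_ix^\mu$ is a combination of monomials $x^{\mu'}$ with $\mu'$ on the segment $[\mu,s_i\mu]$, with coefficients independent of $q$.

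**Corollary 7.** *If $i$ is a fork or $u$ is $i$-good, then $F(u)=U_iF(s_iu)$.*

*Proof.* For a fork this is (2). Otherwise fix a string, and let $M$ be the term of $b_r$ in $F(u)$. By Lemma 5 and (i), summing a geometric series shows that the string contributes $U_iM$ to $F(u)$. By (ii) and (iii), it contributes $M+q^c(U_i-1)M$ to $F(s_iu)$, for some $c$. Since $U_i^2=U_i$, the operator $U_i$ sends this to $U_iM$. ∎

### 4.4. The simple roots of type $\mathsf{XY}$

For $0<i<n$ put $\alpha_i=\beta_i$ and $\tilde f_i=f_i$. At an end $e$ with neighbouring index $e'$, let $(\alpha_e,\tilde f_e)$ be
$$(\beta_e/2,\ f_e)\ \text{ in type }\mathsf B,\qquad(\beta_e,\ f_e^2)\ \text{ in type }\mathsf C,\qquad(s_e\beta_{e'},\ s_ef_{e'}s_e)\ \text{ in type }\mathsf D.$$
Let $r_i$ be the reflection in $\alpha_i$. Call $u$ *$\alpha_i$-good* if $(\varepsilon_{u_1}+\dots+\varepsilon_{u_j},\alpha_i)\ge0$ for all $j$.

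By Lemma 5 and (2), the $\tilde f_i$ act on the fillings of type $\mathsf{XY}$. Proposition 6 holds for their strings, with $\alpha_i,r_i$ in place of $\beta'_i,s_i$.

Each $\tilde f_i$ is again given by the cancellation rule. At an end of type $\mathsf C$ the atoms are the pairs, since $z_e=0$ excludes the signs $(+,-)$. The quantity $\langle\gamma_j,\alpha_i^\vee\rangle$ falls by $1$ along a $+$ atom and rises by $1$ along a $-$ atom. Along any other atom it is constant, or it rises and then returns.

## 5. Proof of Theorem A

We use two standard facts about affine Weyl groups. Let $t_\xi\mu=\mu-(\mu,\xi)\delta$ be a translation, with reduced word $t_\xi=r_{i_\ell}\cdots r_{i_1}$.

* **(T1)** $(r_{i_{p-1}}\cdots r_{i_1}\xi,\alpha_{i_p})>0$ for all $p$.
* **(T2)** Every subword has product $t_\eta\sigma$, with $\sigma$ in the finite Weyl group and $\|\eta\|\le\|\xi\|$.

(T1) holds because $t_\xi$ makes the positive root $r_{i_1}\cdots r_{i_{p-1}}\alpha_{i_p}$ negative. For (T2), if $w\le t_\xi$ then $w\Lambda_0-t_\xi\Lambda_0$ is a sum of positive roots. The $\delta$-coefficient of $t_\eta\sigma\Lambda_0-\Lambda_0$ is a fixed negative multiple of $\|\eta\|^2$ [Kac, §6.5].

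By continuity we may assume $0<q<1$. Put
$$\Delta_0=\prod_{i<j}(1-x_ix_j)(1-x_i/x_j)\prod_i\frac{1-x_i^2}{(1-a_1x_i)(1-a_2x_i)},\qquad \mathcal C=\frac{\Delta}{\Delta_0},\qquad\langle f,g\rangle=\int fg\,\mathcal C .$$

**Lemma 8.** *Each $U_i$ is self-adjoint for this pairing.*

*Proof.* Comparing factors gives $\mathcal C=\prod_\beta\phi_\beta^{-1}$, over the positive real roots $\beta$ of $C_n^{(1)}$, where $\phi_{w\beta_i}=w\phi_i$. Since $s_i$ permutes the positive roots other than $\beta_i$, the function $\phi_i\mathcal C$ is $s_i$-invariant. It remains to see that the integral of a Laurent polynomial times $\phi_i\mathcal C$ is $s_i$-invariant. This is clear for $i>0$.

The map $s_0$ sends $x_1$ to $1/(qx_1)$. The denominators of $\phi_0\mathcal C$ that involve $x_1$ come from open ends, and are
$$1+\kappa_nq^j/x_1,\quad 1+\kappa_nq^{j+1}x_1,\quad 1+\kappa_0q^{j+1/2}/x_1,\quad 1+\kappa_0q^{j+3/2}x_1\qquad(j\ge0).$$
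If $\kappa_e<1$ they have no zero in $1\le|x_1|\le q^{-1}$. If $\kappa_e=1$ they cancel against the numerator. So the contour can be moved. ∎

Let $V$ be the span of the $x^\mu$ with $\mu\in\lambda+\mathbb Z^n$ and $\|\mu\|<\|\lambda\|$. It is finite-dimensional and stable under the $U_i$.

**Proposition 9.** *$\langle F(u),V\rangle=0$ for every basement $u$.*

*Proof.* Write $u\lambda=\sum_j\lambda_j\varepsilon_{u_j}$, and let $\xi\in\mathbb Z^n$ be twice its projection to $\mathbb R^n$. Take a reduced word $t_\xi=s_{i_\ell}\cdots s_{i_1}$ in type $C_n^{(1)}$, and put $U=U_{i_\ell}\cdots U_{i_1}$.

Since $\lambda$ is weakly decreasing, $(u\lambda,\beta_i)>0$ implies that $u$ is $i$-good. So (T1), Corollary 7 and Lemma 8 give $\langle F(u),g\rangle=\langle F(t_\xi u),Ug\rangle$.

The basement $t_\xi u$ has entries $u_j+2n(\varepsilon_{u_j},\xi)$. Adding $2n$ to $u_j$ adds $2n$ to the $j$-th entry of every lift. Hence $F(t_\xi u)=q^{\|\lambda\|\|\xi\|}F(u)$, and
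$$\big\langle F(u),\,(1-q^{\|\lambda\|\|\xi\|}U)g\big\rangle=0\qquad(g\in V).$$

The exponents of $Ux^\mu$ lie in the convex hull of the $w\mu$, where $w$ runs over subwords. By (T2), every power of $q$ in $Ux^\mu$ has exponent at least $-\|\mu\|\|\xi\|$. So $q^{\|\lambda\|\|\xi\|}U|_V\to0$ as $q\to0$. The claim follows for small $q$, and for all $q$ by analyticity. ∎

Let $S$ be the right side of Theorem A, and let $\mathbf 1=(1,\dots,n)$. With this basement, particle $j$ stops at the $j$-th smallest letter of $C_1$. There is one exception: if $n$ is a fork and $C_1$ is odd of height $n$, the last particle makes an extra turn. So
$$\operatorname{ch}_{\mathbf 1}=\operatorname{ch}+\lambda_n\ \text{ in this exceptional case},\qquad\operatorname{ch}_{\mathbf 1}=\operatorname{ch}\ \text{ otherwise}.\tag{3}$$

If $n$ is open, then $S=F(\mathbf 1)$. This is $W$-invariant by Corollary 7, because $\mathbf 1$ is $i$-good for all $i\ge1$.

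If $n$ is a fork, Lemma 4(a) gives $\operatorname{ch}(s_nb)=\operatorname{ch}(b)$. By (3), $S$ is then a positive multiple of $(1+s_n)F(\mathbf 1)=F(\mathbf 1)+F(s_n\mathbf 1)$. Both basements are $i$-good for $0<i<n$, so $S$ is again $W$-invariant.

In both cases $\langle S,V\rangle=0$. Every $\operatorname{wt}(b)$ is at most $\lambda$. Equality holds only when $C_j=\{1,\dots,k_j\}$ for all $j$, and this filling has coefficient $1$.

The sum $\sum_{w\in W}w(1/\Delta_0)$ is a positive constant. For a fork it is $2$, by the Weyl denominator formula of $D_n$. For an open end it is $1$: expand $\prod_i(1+\kappa_nx_i)$ and use the Weyl formula of $C_n$, noting that $\rho-\sum_{j\in J}\varepsilon_j$ is singular for every nonempty $J$.

Symmetrizing the integrand therefore gives $\int S\,m_\mu\,\Delta=0$ for $\mu<\lambda$, since then $\|\mu\|<\|\lambda\|$. Hence $S=P_\lambda$.

In type $\mathsf{DD}$ with $\lambda_n>0$, the sum over even fillings is $F(\mathbf 1)$. It is $W(D_n)$-invariant, because it and $s_nF(\mathbf 1)$ are $S_n$-invariant. Its weights lie in the convex hull of $W(D_n)\lambda$. They are congruent to $\lambda$ modulo the root lattice, because the two columns of a split pair have equal parity. Symmetrizing over $W(D_n)$ gives orthogonality to the lower orbit sums. So $F(\mathbf 1)$ is the Macdonald polynomial. ∎

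## 6. Proof of Theorem B

### 6.1. Duality and cancellation

Mimachi's identity [Mi, Theorem 2.1], after the substitution $y\to-y$, reads
$$\prod_{i\le n,\ j\le m}(x_i+x_i^{-1}+y_j+y_j^{-1})=\sum_{\mu\subseteq(n^m)}P_{\hat\mu}(x;q,t;\mathbf a)\,P_\mu(y;t,q;-\mathbf a).$$
It holds throughout our parameter range by continuity of the Gram matrices. Let $\mathbf a$ depend on $q$, with value $\mathbf a^0$ at $q=0$. The left side has no parameters, so comparing two expansions gives
$$\big[P_{\hat\nu}(x;0,0;\mathbf a^0)\big]\,P_{\hat\mu}(x;q,0;\mathbf a)=\big[P_\mu(y;0,q;-\mathbf a)\big]\,P_\nu(y;0,0;-\mathbf a^0).\tag{4}$$
Brackets denote coefficients in the indicated basis.

The Hall–Littlewood polynomials $H_\mu$ of a root system are unitriangular and orthogonal for the weight $\prod_\alpha(1-y^\alpha)/(1-qy^\alpha)$ [Ma, §10]. At $q=0$ they are the irreducible characters $\chi_\mu$, and $\chi_\nu=\sum_\mu K_{\nu\mu}(q)H_\mu$ [Kato]. Put $\Theta(y)=\prod_j(y_j^{1/2}+y_j^{-1/2})$. Comparing weight functions gives:

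| Root system | $\mathbf a$ | $P_\mu(y;0,q;-\mathbf a)$ |
|---|---|---|
| $B_m$ | $(1,-q,0,0)$ | $H_\mu$ |
| $B_m$ | $(0,0,-q,0)$ | $H_{\mu^\sharp}/\Theta$ |
| $C_m$ | $(0,0,q^{1/2},-q^{1/2})$ | $H_\mu$ |
| $D_m$ | $(-1,0,0,0)$ | $(H_{\mu^\sharp}+H_{(\mu^\sharp)^-})/\Theta$ |
| $D_m$ | $(1,-1,0,0)$ | $H_\mu+H_{\mu^-}$ if $\mu_m>0$, and $H_\mu$ otherwise |
| $D_m$ | $(0,0,0,0)$ | $(H_{\mu+1^m}-H_{(\mu+1^m)^-})/\prod_j(y_j-y_j^{-1})$ |

Fix a type $\mathsf{XY}$, and let
$$\mathcal Df=\sum_{w}w\Big(f\Big/\prod_{\alpha>0}(1-x^\alpha)\Big)$$
be the Weyl symmetrizer of $\mathsf Y_n$. For dominant $\theta$ we have $\mathcal Dx^{-\theta}=\chi_\theta(x^{-1})$. Also $\mathcal Dx^{\zeta}$ changes sign when $\zeta-\rho$ is reflected.

**Lemma 10.** *Let $\theta$ be a dominant weight and $\theta_i=\langle\theta,\alpha_i^\vee\rangle$. Let $g$ be a function on fillings which, on each $\tilde f_i$-string $b_0,\dots,b_r$ with $i\ge1$, is constant on $b_0,\dots,b_{r-1}$. Then $\sum_bg(b)\,\mathcal Dx^{\operatorname{wt}(b)-\theta}$ is unchanged if we keep only the fillings for which $\theta+\gamma_j$ stays dominant.*

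*Proof.* By §4.4, the walk $\theta+\gamma_j$ leaves the chamber exactly when, for some $i$, there are more than $\theta_i$ uncancelled $+$ atoms. Choose the $i$ for which the $(\theta_i+1)$-st such atom ends earliest, breaking ties by the least $i$. In the $\tilde f_i$-string, exchange $b_p$ with $b_{r-1-\theta_i-p}$.

This changes only later atoms, so it preserves the choice of $i$ and is an involution. It preserves $g$. It reflects $\operatorname{wt}(b)-\theta-\rho$, whose pairing with $\alpha_i^\vee$ is $r-2p-\theta_i-1$. So these terms cancel. ∎

### 6.2. Parts (b), (c) and (d)

Theorem A covers the last five rows of the table. Their types are $\mathsf{BC}$ (with $\kappa_0=q^{1/2}$ in place of $1$), $\mathsf{DC}$, $\mathsf{CB}$, $\mathsf{CD}$ and $\mathsf{CC}$. In each case $P_{\hat\nu}(x;0,0;\mathbf a^0)$ is the character $\chi_{\hat\nu}$ of $\mathsf Y_n$, with $\chi_{\hat\nu^-}$ added if $\mathsf Y=\mathsf D$ and $\hat\nu_n>0$.

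By Lemma 5, Proposition 6(i) and (3), the function $g=\kappa\, q^{\operatorname{ch}}$ is constant on $\tilde f_i$-strings for $i\ge1$. Since $\mathcal D$ fixes invariants, Lemma 10 with $\theta=0$ shows that the left side of (4) is $\sum_{\mathcal Y^{\mathsf{XY}}}g$. Reading the right side from the table proves (b), (c), and the case $\nu_m=0$ of (d).

For $\nu_m>0$ it gives $\sum_{\mathcal Y^{\mathsf{CD}}}q^{\operatorname{ch}}=K_{\nu\mu}+K_{\nu^-\mu}$. Here $\hat\nu_n=0$, so $s_n$ is a charge-preserving involution of $\mathcal Y^{\mathsf{CD}}$. Its fixed points are the fillings avoiding site $n$. We claim that their generating function is $K_{\nu\mu}-K_{\nu^-\mu}$.

If $\mu_m=0$, both are zero. If $\mu_m>0$, deleting site $n$ identifies the fixed points, with their charges, with $\mathcal Y^{\mathsf{CC}}$ in rank $n-1$ for the partitions $\nu-1^m$ and $\mu-1^m$. The last row of the table then proves the claim.

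So one representative from each free orbit gives $K_{\nu^-\mu}$, and the remaining fillings give $K_{\nu\mu}$. ∎

### 6.3. Part (a)

The parameters $(1,-q,0,0)$ are not covered by Theorem A. We reach them by changing the basement. Work in type $\mathsf{CD}$ with $\lambda=\hat\mu$, and put
$$F^*=F(u^*),\qquad G=(1+s_n)\,\mathcal D(x^{-\omega}F^*).$$

*Step 1: expansion of $G$.* The basement $u^*$ lifts $(\bar n,\dots,\bar1)$. It is $\alpha_i$-good for $0\le i<n$, and $r_nu^*$ is $\alpha_n$-good. By Proposition 6(i) and (iii), Lemma 10 applies to $g=q^{\operatorname{ch}_{u^*}}$ and $\theta=\omega$. It gives
$$G=\sum_bq^{\operatorname{ch}_{u^*}(b)}\big(\chi_{\tau(b)+\omega}+\chi_{(\tau(b)+\omega)^-}\big).$$
The sum is over the fillings for which $\omega+\gamma_j$ stays dominant. The partition $\tau(b)$ is defined by requiring the endpoint $\omega-\operatorname{wt}(b)$ to be $\tau(b)+\omega$ or $(\tau(b)+\omega)^-$. By the fourth row of the table, at $q=0$ and in rank $n$,
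$$G/\Theta(x)=\sum_bq^{\operatorname{ch}_{u^*}(b)}\,P_{\tau(b)}(x;0,0;1,0,0,0).\tag{5}$$

Every $\tau(b)$ is at most $\lambda$. Equality forces $\operatorname{wt}(b)=-\lambda$, that is, $C_j=\{\overline{k_j},\dots,\bar1\}$ for all $j$. For this filling all particles stay in $[n+1,2n]$, so $\operatorname{ch}_{u^*}=0$. Hence $G/\Theta$ equals $m_\lambda$ plus lower terms.

*Step 2: orthogonality.* Let $\tau<\lambda$ be a partition. Since $G=\sum_{w\in W}w(x^{-\omega}F^*/\Delta_0)$,
$$\int G\,m_{\tau+\omega}\,\Delta=|W|\,\langle F^*,\,x^{-\omega}m_{\tau+\omega}\rangle .$$

By Corollary 7, $F^*$ is fixed by $U_0,\dots,U_{n-1}$. These are the Demazure operators of the root system of type $C_n$ with simple roots $\beta_0,\dots,\beta_{n-1}$. By Demazure's formula, their product along a longest word is the Weyl symmetrizer $\mathcal D'$ of that system. So Lemma 8 gives $\langle F^*,f\rangle=\langle F^*,\mathcal D'f\rangle$.

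The half-sum of the positive roots of this system is $-(1,2,\dots,n)$ modulo $\delta$. Let $\zeta\in W(\tau+\omega)$. Up to a scalar and a rescaling of the variables, $\mathcal D'x^{\zeta-\omega}$ is therefore zero or a symplectic character. Its highest weight $\sigma$ is determined as follows: $\sigma+(n,\dots,1)$ is the decreasing rearrangement of the absolute values of the coordinates of
$$\zeta+(\tfrac12,\tfrac32,\dots,n-\tfrac12).$$
By the triangle inequality, the $j$ largest of these values have sum at most
$$\sum_{i\le j}\big((\tau_i+\tfrac12)+(n-i+\tfrac12)\big)=\sum_{i\le j}(\tau_i+n+1-i).$$
Hence $\sigma\le\tau<\lambda$, and $\mathcal D'x^{\zeta-\omega}\in V$. Proposition 9 gives $\int G\,m_{\tau+\omega}\,\Delta=0$.

*Step 3: conclusion.* The product $\Theta m_\tau$ is a combination of the $m_{\tau'+\omega}$ with $\tau'\le\tau$. So $G/\Theta$ is orthogonal to every $m_\tau$ with $\tau<\lambda$, for the weight $\Theta^2\Delta$. Since $(1+x)/(-x;q)_\infty=1/(-qx;q)_\infty$, this is the Koornwinder weight with parameters $(1,-q,0,0)$. Therefore
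$$G/\Theta=P_{\hat\mu}(x;q,0;1,-q,0,0).$$
Now (5), (4) and the first row of the table prove (a). ∎

## 7. Proof of Theorem C

We use the following results of Naito and Sagaki. Let $\mathbb B_0$ be the connected component of the straight path in the crystal of level-zero LS paths of shape $\lambda^*$. Write $E_i$ for Littelmann's raising operators and $\iota(\pi)$ for the initial direction of $\pi$.

* The projection $\mathbb B(\lambda^*)_{\rm cl}$ of $\mathbb B_0$ modulo $\delta$ is connected and isomorphic to $\bigotimes(B^{i,1})^{\otimes m_i}$. Tensor products of such crystals are realized by concatenation [NS1].
* Each element of $\mathbb B(\lambda^*)_{\rm cl}$ has a unique lift $\pi\in\mathbb B_0$ with $\iota(\pi)$ in the finite Weyl group orbit of $\lambda^*$. Its normalized energy is minus the coefficient of $\alpha_0$ in $\pi(1)-\lambda^*$ [NS2, §3.1 and Theorem 4.1.1].

We also use two standard properties of LS paths [Li]. If $E_i\pi=0$, then $(\iota(\pi),\alpha_i)\ge0$. If $(\iota(\pi),\alpha_i)<0$, then $\iota(E_i^{\max}\pi)=r_i\iota(\pi)$.

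A *move* is a replacement $(u,b)\mapsto(r_iu,\tilde f_i^{\max}b)$, allowed when $(u\lambda,\alpha_i)>0$. By Proposition 6(i) and (ii), it subtracts $\alpha_i$ from $\operatorname{Wt}_u(b)$ once for each application of $\tilde f_i$.

*Step 1: moves lead from any $(u,b)$ to a filling with $\|\operatorname{wt}(b)\|=\|\lambda\|$.* Take a translation $t_\xi$ with $\xi$ a positive multiple of the projection of $u\lambda$. By (T1), a reduced word for $t_\xi$ gives a round of moves, which can be repeated indefinitely. Some filling then recurs, say after $M$ rounds.

No move decreases $\|\operatorname{wt}(b)\|$, so this norm is constant along the cycle. Each move in the cycle therefore fixes or reflects $\operatorname{Wt}_u(b)$. By (T2), the $M$ rounds change its $\delta$-coefficient by at most $M\|\operatorname{wt}(b)\|\|\xi\|$. But they replace $u$ by $t_\xi^Mu$, which changes it by $M\|\lambda\|\|\xi\|$. So $\|\operatorname{wt}(b)\|\ge\|\lambda\|$. This forces equality and $C_1\supseteq C_2\supseteq\cdots$.

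*Step 2: the crystal.* By §4.4, $\tilde f_i$ acts as $E_i$ on the piecewise linear walk $\gamma$. If the columns are nested, the walk is a concatenation of straight paths, one for each pair or unpaired column. It thus lies in the corresponding concatenation of LS path crystals, which is connected and isomorphic to $\mathbb B(\lambda^*)_{\rm cl}$. By Step 1, the walks of all the fillings form exactly this crystal.

*Step 3: the energy.* Here $\operatorname{ch}=\operatorname{ch}_{\mathbf 1}$ by (3). Both charge and energy are constant on classical components. So assume that $b$ is killed by $\tilde f_1,\dots,\tilde f_n$, and let $\pi$ be the lift of the corresponding element of $\mathbb B(\lambda^*)_{\rm cl}$.

Then $\iota(\pi)$ is dominant, so $\iota(\pi)=\lambda^*=-u\lambda$ with $u=w_0\mathbf 1$. Applying Proposition 6(ii) along a reduced word for $w_0$ gives $\operatorname{Wt}_u(b)=\operatorname{Wt}_{\mathbf 1}(b)$.

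Let each move also replace $\pi$ by $E_i^{\max}\pi$. This preserves the relation $\iota(\pi)=-u\lambda$ and the sum $\pi(1)+\operatorname{Wt}_u(b)$.

At the end of Step 1 the projection of $\pi$ is straight. The operators $E_i^{\max}$ and their lowering counterparts reflect such a path as a whole. So some affine Weyl conjugate of $\pi$ lies in $\mathbb B_0$ and has initial direction $\lambda^*$. By uniqueness of the lift, $\pi$ is straight, and $\pi(1)=-u\lambda$.

It follows that $C_j$ consists of the letters of $u_1,\dots,u_{k_j}$. No particle moves, so $\operatorname{Wt}_u(b)=u\lambda$. The preserved sum is therefore zero. For the original filling this says
$$\pi(1)=-\operatorname{wt}(b)+\operatorname{ch}(b)\,\delta .$$
Since $\alpha_0\equiv\delta/d$ modulo $\mathbb R^n$, the energy is $-d\cdot\operatorname{ch}(b)$. ∎

## 8. Lenart's conjectured type $B$ formula is false

We use the notation of [Le, §9]. The conjecture there expresses the level of a folding pair through the descents of its filling $\sigma$. Each descent contributes half its arm length, except that certain descents of the form $\bar m>m$ contribute the full arm length.

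In type $B_3$ with $\mu=3\omega_2$, consider the path
$$\begin{aligned}
&123\xrightarrow{(2,3)}132\xrightarrow{(1,3)}231,\\
&231\overset{(2,3)}{\Longrightarrow}213\xrightarrow{(1,3)}312\xrightarrow{(1,\bar1)}\bar312\xrightarrow{(1,\bar3)}\bar213,\\
&\bar213\xrightarrow{(2,3)}\bar231\xrightarrow{(2,\bar2)}\bar2\bar31\xrightarrow{(2,\bar3)}\bar2\bar13\overset{(1,\bar2)}{\Longrightarrow}123 .
\end{aligned}$$
The successive lengths are $0,1,2,1,2,3,4,5,6,7,0$. So this is a path in the quantum Bruhat graph, and the double arrows are its quantum edges. The labels in each line form a subsequence of $\operatorname{rev}\Gamma_l(2)$, so the path defines a folding pair. Both quantum edges have affine level $2$, so the level is $4$.

The filling has columns $(2,3)$, $(\bar2,1)$, $(1,2)$, each doubled. Its descents are $3>1$, with arm $4$, and $\bar2>1$, with arm $2$. Neither has the form $\bar m>m$, so the conjectured formula gives $3$.

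Our rule in type $\mathsf{DB}$ gives the lifts $(2,3)$, $(5,7)$, $(7,14)$, each doubled. In the step to $(7,14)$, the second particle skips $8$ because the arc $\{\bar2,\bar1,1,2\}$ blocks. The charge is $4$.
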